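\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\FF{{\mathbf{FF}}}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\Tr{\operatorname{Tr}}
\def\pr{\operatorname{pr}}
\def\ol{\overline}
\def\bc{\mathbin{\widehat{\otimes}_{\F_1}}}

\title{The Fargues-Fontaine curves which are defined over $\F_1$}
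\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bambozzi, Ben-Bassat and Kremnizer showed that the period rings and the Fargues-Fontaine curves of two particular perfectoid fields are base changes from the field with one element. We determine all the perfectoid fields with this property: they are exactly the completions of the fields $k(t^\Gamma)$, for $\Gamma \subset \R$ a non-zero $p$-divisible group. In particular no algebraically closed field occurs. The main tool is a L\"uroth theorem for these fields, valid for all value groups. We end by proving a conjecture of Shahoseini and Kedlaya, which links the classification to arithmetically profinite extensions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In the analytic geometry over $\F_1$ of Bambozzi, Ben-Bassat and Kremnizer \cite{BBK}, affine spaces are spectra of monoids endowed with norms, and base change produces completed monoid algebras. The main theorem of that paper (\cite[Theorem 6.4]{BBK}, with its corollaries and Theorem 6.18) presents the period rings $A_K^+$, $A_K$ and the Fargues-Fontaine curve $\FF_K$ as base changes from $\F_1$ when $K$ is the completion of $\F_p(t^\Q)$ or of $\F_p(t^{\Z[1/p]})$. Its Remark 6.7 anticipates that other monoids and coefficient fields can be used. Which fields $K$ are reached is left open, even for $K = \C_p^\flat$. More recently Connes and Consani \cite{CC1}, \cite{CC2} obtained the closed points of the curve of an algebraically closed field from an object over $\F_1$. They do so by evaluating that object on the field, not by a base change to $\Q_p$. We know of no earlier converse to the theorem of \cite{BBK}.

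This paper answers the question for all perfectoid fields. Let $E$ be a complete discretely valued field of characteristic zero with perfect residue field $k$ of characteristic $p$, and let $K \supset k$ be a perfectoid field. Our main theorem (cf. Theorem \ref{thm:main}) says that $A_K^+$ or $A_K$ is the base change to $E$ of a normed or bornological monoid \emph{if and only if} $K$ is the completion of $k(t^\Gamma)$ for some group $\Gamma \subset \R$. For finite $k$, the same condition is necessary and sufficient for $\FF_K$ to be the base change of a stack over $\F_1$. Nothing is assumed about the monoid, the stack or the value group of $K$. In particular the curve of $\C_p^\flat$ is not defined over $\F_1$. Our conventions on completions and on coverings are discussed in Remark \ref{rmk:conventions}.

Sufficiency is a computation, of the kind foreseen in \cite{BBK}. For necessity, we first move a point of a base change onto its monomial skeleton, in the spirit of Berkovich \cite{Ber}. This embeds $K$ in the Levi-Civita field, the completion of $k(t^\R)$. Most of the paper then proves a L\"uroth theorem (cf. Theorem \ref{thm:luroth}): every closed perfect subfield of the Levi-Civita field which contains $k$ is the completion of some $k(t^\Gamma)$. The difficulty is that perfect fields have many immediate extensions, both algebraic and transcendental; see \cite{KT} and \cite{Tem} for the pathologies these cause. The proof draws on some known ideas. Normal forms of Artin-Schreier equations are used as in Kuhlmann's work \cite{Ku}. The change of coordinates in a wild extension is modelled on the field of norms \cite{Win}, \cite{Sch}. The interplay between exponents and their denominators appears, in one variable, in Kedlaya's study of automorphisms \cite{Ked}. The transfinite step is a d\'evissage in the style of Kaplansky \cite{Kap}.

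The sections are arranged as follows. Section 1 fixes the base change functors. Section 2 introduces systems of coordinates, which we call frames, and weights, which measure denominators of exponents. In section 3 we show that a frame can be moved slightly so as to generate a given deeply ramified finite extension. In section 4 we attach to each weight a frame which approximates the field. Section 5 combines these results into the L\"uroth theorem. The last section contains the main theorem and an arithmetic application: the curve attached to a totally wildly ramified perfectoid tower over a $p$-adic field is defined over $\F_1$ exactly when the tower is arithmetically profinite. For this we prove Conjecture 3.3 of Shahoseini and Kedlaya \cite{SK}.

\begin{notation}
We use the following notation.
\begin{itemize}
\item $k$ is a perfect field of characteristic $p$, with algebraic closure $\ol k$.
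\item $E$ is a complete discretely valued field of characteristic zero, with residue field $k$ and uniformizer $\pi$.
\item For a subgroup $\Delta \subset \R$, $k((t^\Delta))$ is the completion of $k(t^\Delta)$. Its elements are the series $\sum_{q \in \Delta} a_q t^q$ whose support is \emph{finite} below every bound (these are not all Hahn series). The value $v$ of a series is its least exponent.
\item $L = k((t^\R))$ and $\ol L = \ol k((t^\R))$.
\item $\wp(u) = u^p - u$, and $F/\wp$ stands for $F/\wp(F)$.
\end{itemize}
\end{notation}

\section{Normed monoids and base change}

Monoids are commutative and have an absorbing element $0$. We recall the objects of \cite{BBK} in concrete terms.

\begin{defn} \label{defn:monoids}
A \emph{normed monoid} is a monoid $M$ with a function $|\cdot|: M \to \R_{\ge 0}$, vanishing only at $0$, such that $|mm'| \le C|m||m'|$ for some constant $C$. A \emph{bornological monoid} is a monoid $M$ written as a directed union of normed pointed sets $(M_i, |\cdot|_i)$ along bounded inclusions, such that the multiplication maps each $M_i \wedge M_j$ boundedly to some $M_l$. Its \emph{base change} is the bornological $E$-algebra
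\[ M \bc E = \bigcup_i \Big\{ \sum_{m \in M_i \setminus 0} e_m m \ \Big|\ e_m \in E,\ |e_m||m|_i \to 0 \Big\}, \]
each term of the union having the supremum norm. If $M$ is normed, $M \bc E_{(0,\infty)}$ is the Fr\'echet algebra of the sums with $|e_m|^s|m| \to 0$ for all $s > 0$, with the norms $\sup_m |e_m|^s |m|$.
\end{defn}

For a complete valued field $\cH$ over $E$, bounded $E$-algebra morphisms $M \bc E \to \cH$ correspond to morphisms of monoids $\chi: M \to \cH$ with $|\chi(m)| \le C_i|m|_i$ on each $M_i$. This condition involves only the absolute values $|\chi(m)|$.

We give Fr\'echet algebras the bornology of their bounded subsets, so that bounded and continuous morphisms between them coincide. The next lemma is a general form of \cite[Lemma 6.16]{BBK}.

\begin{lemma} \label{lemma:natural}
Every normed monoid $M$ carries a bornological structure $M^\natural$ such that $M \bc E_{(0,\infty)} = M^\natural \bc E$. An automorphism $\alpha$ of the monoid $M$ with $|\alpha(m)| = |m|^a$, for a fixed $a > 0$, is an automorphism of $M^\natural$.
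\end{lemma}
\begin{proof}
Put $|m|_n = \max(|m|^n, |m|^{1/n})$. The Fr\'echet structure is also defined by the norms $\|f\|_n = \sup |e_m||m|_n$. Give $M^\natural$ the norms $|m|_c = \sup_n c_n|m|_n$, for all sequences $0 < c_n \le e^{-n^2}$. They are finite, and the multiplication is bounded because $|mm'|_n \le C^n|m|_n|m'|_n$ (with $C \ge 1$). Each Banach space of the union $M^\natural \bc E$ maps boundedly to the Fr\'echet algebra. Conversely, a set on which $\|f\|_n \le C_n$ for all $n$ lies in the unit ball of the Banach space attached to $c$, as soon as $c_n \le 1/(nC_n)$. Finally $|\alpha^{\pm 1}(m)|_n \le |m|_{nb}$ for any integer $b \ge \max(a, 1/a)$.
\end{proof}

For a bornological $E$-algebra $A$, let $\Spec(A)$ be the functor $\operatorname{Hom}(A,-)$ on non-Archimedean Banach $E$-algebras. We sheafify with respect to any Grothendieck topology in which each covering of a complete valued field has a section, for instance the topology of finite rational coverings. Evaluation at a complete valued field then commutes with sheafification and with colimits.

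\begin{defn} \label{defn:over_F1}
A sheaf or stack is \emph{defined over $\F_1$} if it is the colimit of a diagram of spaces $\Spec(M \bc E)$ obtained by base change from a diagram of bornological monoids.
\end{defn}

Spaces and stacks over $\F_1$ are colimits of affine ones and base change preserves colimits, so the definition covers all their base changes.

\begin{rmk} \label{rmk:conventions}
\begin{enumerate}
\item The default base change of \cite{BBK} uses $\ell^1$-sums. Ours is the non-Archimedean variant of \cite[Remark 2.2]{BBK}, where the two are said to give the same results. For dense groups of exponents they do not. If distinct positive rationals $q_n$ tend to infinity so slowly that $\sum |t|^{q_n} = \infty$, then $\sum [t^{q_n}]$ is an element of the period ring which is not an $\ell^1$-sum. So the isomorphism of \cite[Theorem 6.4]{BBK} has to be read with the variant used here.
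\item In \cite{BBK} stacks are glued in the homotopy Zariski topology, which restricts to the usual topology on affinoid spaces. We do not know whether coverings of a field have sections in that topology when all simplicial bornological algebras are allowed, and we make no claim about that site. Our statements on algebras involve no Grothendieck topology.
\end{enumerate}
\end{rmk}

\section{Levi-Civita fields}

In sections 2--5, $K$ is a closed perfect subfield of $L$ containing $k$, and $\Gamma = v(K^\times)$.

\subsection{Sections}

A series in $\ol L$ is \emph{monic} if its leading coefficient is $1$. Monic series form a uniquely divisible group, and $v(u^a - 1) = |a|_p^{-1} v(u-1)$ for $a \in \Q^\times$ and $v(u-1) > 0$. Perfectness and Hensel's lemma give the following \emph{root property}: if $y \in K$ is monic, $a \in \Q$ and $av(y) \in \Gamma$, then $y^a \in K$.

A \emph{section} on a subgroup $\Delta \subset \R$ is a homomorphism $q \mapsto x^q$ with $x^q$ monic of value $q$. It extends uniquely to $\Q\Delta$. The substitution $t^q \mapsto x^q$ is an isometric isomorphism of $k((t^\Delta))$ onto a closed subfield $k((x^\Delta))$, which we say the section \emph{generates}. Our goal is to show that $K$ is generated by a section.

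Let $\ol K \subset \ol L$ be the closure of the field generated over $K$ by $\ol k$ and the rational powers of monic elements. It is the completion of the maximal tame extension of $K$, whose Galois group $\cG$ acts isometrically on $\ol K$.

\begin{lemma} \label{lemma:pr}
There is a $K$-linear map $\pr: \ol K \to K$ such that $\pr(1) = 1$, $v(\pr y) \ge v(y)$, and $\pr y$ lies in the closed $\ol k$-span of $\cG y$. It sends monic elements with value in $\Gamma$ to monic elements with the same value.
\end{lemma}
\begin{proof}
Fix a $k$-linear map $\ell: \ol k \to k$ with $\ell(1) = 1$. Let $K'/K$ be a finite tame Galois extension with residue field $k'$ and ramification index $e$. Choose $\alpha \in k'$ with $\ell = e \Tr_{k'/k}(\alpha\, \cdot)$ on $k'$, and put $\pr y = \Tr_{K'/K}(\alpha y)$. These maps are compatible, by transitivity of the trace. They have the first three properties, which persist in the completion. For the last claim write $y = y_0(1 + \epsilon)$ with $y_0 \in K$ monic and $v(\epsilon) > 0$.
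\end{proof}

To treat uncountable value groups we work relative to a subfield. For a $\Q$-subspace $G_0 \subset \R$ put $L_0 = k((t^{G_0}))$, $K_0 = K \cap L_0$ and $\Gamma_0 = \Gamma \cap G_0$, and similarly for other indices. A family $y_1, \ldots, y_r \in L^\times$ is \emph{$G_0$-separated} if its values are distinct modulo $G_0$. Then $v(\sum c_i y_i) = \min v(c_i y_i)$ for $c_i \in L_0$.

Given such a family and $y \in L$, there is $a \in \sum L_0 y_i$ such that
\begin{equation} \label{eqn:best}
y = a, \quad \text{or } (y_1, \ldots, y_r, y - a) \text{ is $G_0$-separated}.
\end{equation}
Indeed, the projection of $L$ on $\bigoplus L_0 t^{v(y_i)}$ is injective, hence bijective, on $\sum L_0 y_i$, and we take $a$ with the same projection as $y$. Note that $v(y-a) \ge v(y-b)$ for all $b \in \sum L_0 y_i$.

\begin{defn}
The subspace $G_0$ is \emph{admissible} if, whenever $y$ and the $y_i$ lie in $K$, one can achieve \eqref{eqn:best} with $a \in \sum K_0 y_i$.
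\end{defn}

Thus $0$ is admissible. If $G_0$ is admissible, finite-dimensional $K_0$-subspaces of $K$ have separated bases. The case $r = 1$, $y_1 = 1$ shows that $\Gamma_0 = v(K_0^\times)$ and that $K_0$ is algebraically closed in $K$.

\emph{From now on we fix an admissible $G_0$ and a section $\tau$ on $\Gamma_0$ which generates $K_0$.} We write $\ol K_0 = \ol k((\tau^{\Q\Gamma_0}))$. For countable $\Gamma$ one may think of $G_0 = 0$ and $K_0 = k$.

\subsection{Frames}

\begin{defn}
A \emph{frame} is a tuple $x = (x_1, \ldots, x_n)$ of monic elements of $\ol K$ whose values $\gamma_j$ are $\Q$-linearly independent modulo $G_0$. For $q = q_0 + \sum q_j \gamma_j$ in $\Omega_x = \Q\Gamma_0 \oplus \bigoplus \Q\gamma_j$ we put
\[ x^q = \tau^{q_0} \prod_{j \ge 1} x_j^{q_j}, \qquad \mu(q) = \min_{j \ge 1} |q_j|_p^{-1} \in p^\Z \cup \{\infty\}. \]
We set $\Lambda_x = \{\mu \ge 1\}$, $D_x = \ol k((x^{\Lambda_x}))$ and $\ol F_x = \ol k((x^{\Omega_x}))$. If the entries lie in $K$ we also set $\Delta_x = \Omega_x \cap \Gamma$ and $F_x = k((x^{\Delta_x}))$.
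\end{defn}

For a frame in $K$ the root property gives $F_x \subset K$. The group $\cG$ multiplies each $x^q$ by a root of unity, so $D_x$ and $\ol F_x$ are $\cG$-invariant and $F_x = \ol F_x \cap K$.

The field $\ol F_x$ is the completed perfection of $D_x$, so the two have the same absolute Galois group and $D_x/\wp = \ol F_x/\wp$. This group is pro-$p$, because the value group of $\ol F_x$ is divisible and its residue field is algebraically closed.

For frames $x, y$ with the same values we put $d(x,y) = \min_j v(y_j/x_j - 1)$. Then $v(y^q/x^q - 1) \ge \mu(q)\, d(x,y)$.

\begin{lemma} \label{lemma:inversion}
Let $x, y$ be frames with $\Omega_x = \Omega_y$, and let $\Lambda' \subset \Omega_x$ be a group containing $\Lambda_y$ with finite index. If the entries of $y$ lie in $D' = \ol k((x^{\Lambda'}))$, then $D' = \sum_r D_y x^r$, where $r$ runs over representatives of $\Lambda'/\Lambda_y$. In particular:
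\begin{enumerate}
\item if $y$ has the same values as $x$ and has entries in $D_x$, then $D_y = D_x$;
\item if $y$ has entries in $D_x^{1/p^e}$ for some $e$, then $\ol F_x$ is finite over $\ol F_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u_j = y_j/x^{v(y_j)}$ and $\epsilon = \min v(u_j - 1) > 0$. For $q \in \Lambda_y$, the ratio $y^q/x^q$ is a product of $\Z_{(p)}$-powers of the $u_j$. By the binomial series it lies in $D'$, and $v(y^q/x^q - 1) \ge \epsilon$. Replacing each $x^{q+r}$ by $y^q x^r$ in $f \in D'$ thus leaves an error in $D'$ of value at least $v(f) + \epsilon$. Iterating gives the first claim and (1). For (2) take $\Lambda' = p^{-e}\Lambda_x$. The field $\ol F_y D'$ is finite over $\ol F_y$, hence perfect and complete, hence equal to $\ol F_x$.
\end{proof}

\begin{defn}
The \emph{conductor} $c(\xi)$ of $\xi \in \ol F_x/\wp$ is the infimum of $\max(0, -v(f))$ over the representatives $f \in D_x$ of $\xi$.
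\end{defn}

\begin{lemma} \label{lemma:normal_form}
Each $\xi \in \ol F_x/\wp$ has a representative $f_0 + \sum_{q \in S} a_q x^q$, where $f_0 \in \ol K_0$, $a_q \in \ol k^\times$, and $S$ is a finite set of negative exponents with $\mu(q) = 1$. One has $c(\xi) = \max(\{0\} \cup -S)$. If $c(\xi) > 0$, then $\mu(c(\xi)) = 1$ and the infimum defining $c(\xi)$ is attained.
\end{lemma}
\begin{proof}
Elements of non-negative value lie in the image of $\wp$, and any term may be replaced by its $p$-th power or its $p$-th root. This gives the representative, and allows us to make $v(f_0)$ exceed any given negative number. For $q < 0$, the finite sum $\sum_{i \in \Z} (b_{p^i q})^{p^{-i}}$ depends only on the class of $\sum b_{q'} x^{q'}$. So for each $q \in S$, every representative in $D_x$ involves an exponent $p^i q$ with $i \ge 0$. The claims follow.
\end{proof}

\subsection{Weights}

\begin{defn}
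Let $G_1 \supset G_0$ be a $\Q$-subspace of $\R$ with a finite basis $(g_j)$ modulo $G_0$, and let $N > 0$. The associated \emph{weight} $w: \R \to [0,\infty]$ is zero outside $G_1$, and $w(q) = N \min_j |q_j|_p^{-1}$ for $q \equiv \sum q_j g_j$ modulo $G_0$. For $y \in \ol L^\times$ put
\[ v_w(y) = \min_{q \in \supp y} (q + w(q)), \qquad \nu(y) = v_w(y) - v(y), \]
and put $v_w(0) = \infty$. We call $\nu(y)$ the \emph{level} of $y$. For a frame, $\nu(x) = \min_j \nu(x_j)$.
\end{defn}

The sets $\{v_w \ge c\}$ are closed $\ol k$-subspaces, and $0 \le \nu(y) \le w(v(y))$. The level is positive if and only if $v(y) \in G_1$, and infinite if and only if $\supp y \subset G_0$. Given finitely many elements, we can make their levels as large as we like: take for $G_1$ a subspace containing enough of their initial exponents, and then take $N$ large.

\begin{lemma} \label{lemma:weights}
\begin{enumerate}
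\item $\nu(yy') \ge \min(\nu(y), \nu(y'))$, and $\nu(y^a) = |a|_p^{-1}\nu(y)$ for monic $y$ and $a \in \Q^\times$. Hence $\nu(x^q) \ge \mu(q)\nu(x)$, and every element of $D_x^\times$ has level at least $\nu(x)$.
\item $v_w(\wp(y)) \le \min(v_w(y), v_w(y^p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first inequality follows from $w(q+q') \ge \min(w(q), w(q'))$. For the same reason, $y = t^\gamma(1+\epsilon)$ with $v(\epsilon) > 0$ has level at least $c$ if and only if $w(\gamma) \ge c$ and $v_w(\epsilon) \ge c$. Such elements $\epsilon$ form a closed non-unital ring. So the binomial series gives $\nu(y^a) \ge \nu(y)$ for $a \in \Z_{(p)}$, with equality for units. The case $a = p$ is clear.

(2) We have $v_w(y^p) = p\,v_w(y)$, so only the case $v_w(y) = 0$ needs proof. The exponents of $y$ with $q + w(q) = 0$ are negative; let $q$ be the largest. Then $q/p$ is not an exponent of $y$, so $q$ is an exponent of $\wp(y)$.
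\end{proof}

\section{Frames of finite extensions}

\begin{defn}
Let $x$ be a frame, $\ol F_x \subset F \subset \ol K$ a field and $s > 0$. We say that $x$ is \emph{$s$-stable in $F$} if every non-zero class in the kernel of $\ol F_x/\wp \to F/\wp$ has conductor at least $s$.
\end{defn}

We start with a single Artin-Schreier extension.

\begin{lemma} \label{lemma:step}
Let $x$ be a frame, $f \in D_x$ and $\zeta \in \ol K$ with $\wp(\zeta) = f$. Suppose that $v(f) = -\sigma < 0$ and that the first coordinate $\sigma_1$ of $\sigma \in \Lambda_x$ is a $p$-adic unit. Then there is a frame $x' = (x_1', x_2, \ldots, x_n)$, with the same values as $x$, such that:
\begin{enumerate}
\item $\ol F_{x'} = \ol F_x(\zeta)$ and $D_{x'} = D_x(\zeta)^p(x_2, \ldots, x_n)$;
\item $d(x,x') \ge \sigma/2$, and $\nu(x') \ge \nu(x)$ for every weight;
\item classes of $\ol F_x/\wp$ of conductor $\le \sigma$ map to classes of $\ol F_{x'}/\wp$ of conductor $\le \sigma$, and every class of $\ol F_{x'}/\wp$ of conductor $< \sigma$ is the image of a class of conductor $< \sigma$.
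\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda = \Lambda_x$ and let $a$ be the leading coefficient of $f$. We have $v(\zeta) = -\sigma/p$. Define frames $y, y'$ by replacing $x_1$ with
\[ y_1 = x_1 \big(f/(a x^{-\sigma})\big)^{-1/\sigma_1}, \qquad y_1' = y_1 (\zeta^p/f)^{-1/\sigma_1}. \]
Then $y^{-\sigma} = f/a$ and $y'^{-\sigma} = \zeta^p/a$. Moreover $d(y,y') = v(\zeta/f) = (1 - 1/p)\sigma$, and $D_y = D_x$ by Lemma \ref{lemma:inversion}. The substitution $y^q \mapsto y'^q$ is an isomorphism $\theta: D_x \to D_{y'}$ with
\begin{equation} \label{eqn:theta}
v(\theta(g) - g) \ge v(g) + (1 - 1/p)\sigma.
\end{equation}
Put $x' = \theta(x)$. Then $D_{x'} = D_{y'}$ and $d(x,x') \ge \sigma/2$.

Let $\Lambda' = \Lambda + \Z\sigma/p$ and $D' = \ol k((y'^{\Lambda'}))$. This field contains $\zeta$, hence $f$, hence $y_1$. Lemma \ref{lemma:inversion} gives $D' = D_x(\zeta)$. Since $\sigma, \gamma_2, \ldots, \gamma_n$ span $\Lambda/p\Lambda$, we have $D_{y'} = D'^p(x_2, \ldots, x_n)$. Passing to completed perfections proves (1).

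By Lemma \ref{lemma:weights}, $\nu(\zeta^p) \ge \nu(f) \ge \nu(x)$ and $\nu(y_1) \ge \nu(x)$. So $\nu(y') \ge \nu(x)$, and (2) follows because $x_1' \in D_{y'}$.

For (3), let $g \in D_x$. Then $g$ is congruent modulo $\wp$ to $\theta(g) + h$, where $h = (g - \theta(g))^p$ lies in $D'^p \subset D_{x'}$. By \eqref{eqn:theta},
\[ v(h) + \sigma \ge p\,(v(g) + \sigma). \]
This proves the first claim. It also shows that any $g' \in D_{x'}$ with $v(g') > -\sigma$ is congruent to $\theta^{-1}(g') + h'$, with $h' \in D_{x'}$ and $v(h') + \sigma \ge p(v(g') + \sigma)$. After finitely many repetitions the remainder has positive value and can be dropped. So $g'$ is congruent to an element of $D_x$ of value $> -\sigma$.
\end{proof}

\begin{prop} \label{prop:lift}
Let $x, z$ be frames in $K$ such that $\ol F_z$ is a finite extension of $\ol F_x$ and $x$ is $s$-stable in $\ol F_z$. Then there is a frame $x'$ in $K$, with the same values as $x$, such that $F_{x'} = F_z$, $d(x,x') \ge s/2$, and $\nu(x') \ge \nu(x)$ for every weight.
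\end{prop}
\begin{proof}
We use induction on the degree; in degree one take $x' = x$. Otherwise the finite group $H = \ker(\ol F_x/\wp \to \ol F_z/\wp)$ is non-zero, because the absolute Galois group of $\ol F_x$ is pro-$p$. Let $\sigma \ge s$ be the least conductor of a non-zero element of $H$. Since $\mu(\sigma) = 1$, we may renumber so that $\sigma_1$ is a unit. The classes of $H$ of conductor $\le \sigma$ form a $\cG$-invariant subgroup, with basis $\xi_1, \ldots, \xi_m$. Choose representatives $f_i \in D_x$ and roots $\wp(\zeta_i) = f_i$, and put $S_i = D_x(\zeta_1, \ldots, \zeta_i)$. The field $S_m$ is $\cG$-invariant.

We construct frames $x^{(0)} = x, x^{(1)}, \ldots, x^{(m)}$ such that $x^{(i)}$ is $\sigma$-stable in $\ol F_z$ and
\[ \ol F_{x^{(i)}} = \ol F_x(\zeta_1, \ldots, \zeta_i), \qquad D_{x^{(i)}} = S_i^{p^i}(x_2, \ldots, x_n). \]
Suppose $x^{(0)}, \ldots, x^{(i)}$ have been obtained by Lemma \ref{lemma:step}. The image of $\xi_{i+1}$ in $\ol F_{x^{(i)}}/\wp$ is non-zero. Its conductor is at most $\sigma$ by part (3) of that lemma, hence exactly $\sigma$ by stability. So the lemma applies again and gives $x^{(i+1)}$, which is $\sigma$-stable by part (3). The class is also represented by $f_{i+1}^{p^i} \in D_{x^{(i)}}$. Therefore the Artin-Schreier extension of $D_{x^{(i)}}$ that it defines is $S_{i+1}^{p^i}(x_2, \ldots, x_n)$, and part (1) gives the formula for $D_{x^{(i+1)}}$.

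In particular $D_{x^{(m)}}$ is $\cG$-invariant, so it contains $\pr x_1^{(m)}$. The frame $x'' = (\pr x_1^{(m)}, x_2, \ldots, x_n)$ lies in $K$ and has $D_{x''} = D_{x^{(m)}}$ by Lemma \ref{lemma:inversion}. Conductors depend only on this field, so $x''$ is $\sigma$-stable in $\ol F_z$. Lemma \ref{lemma:pr} gives $d(x,x'') \ge \sigma/2$, and Lemma \ref{lemma:weights} gives $\nu(x'') \ge \nu(x^{(m)}) \ge \nu(x)$. We conclude by applying the induction hypothesis to $x''$.
\end{proof}

\section{Adapted frames}

We now choose frames whose levels are almost as large as $K$ allows.

\begin{prop} \label{prop:adapted}
For every weight $w$ there is a frame $z$ in $K$, with $\Delta_z = \Gamma \cap G_1$, which has the following properties.
\begin{enumerate}
\item $z$ is $\frac12$-stable in $\ol K$.
\item Let $y \in K^\times$ have finite level $B$. There is a finite sum $P$ of terms $cz^q$, with $c \in K_0$ and $q \in \Delta_z$, such that $v(y - P) \ge v(y) + B/2$ and each term satisfies
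\[ v(cz^q) \ge v(y), \qquad v(cz^q) + p\mu(q) \ge v(y) + B/2. \]
\end{enumerate}
\end{prop}

We say that such a frame is \emph{adapted} to $w$. Elements of $K$ of infinite level lie in $K_0$, and for them we put $P = y$.

\begin{proof}
Let $\Delta = \Gamma \cap G_1$ and $\Omega = \Q\Delta$. For $q \in \Delta$ define
\[ w_K(q) = \sup \{ \nu(y) \mid y \in K,\ v(y) = q \}. \]
Then $0 < w_K \le w$, and $w_K = \infty$ on $\Gamma_0$. By Lemma \ref{lemma:weights} and the root property, $1/w_K$ extends to a $p$-adic norm on the finite-dimensional space $\Omega/\Q\Gamma_0$. It is bounded below by $1/w$, so it remains a norm after extension of scalars to $\Q_p$. It therefore has an orthogonal basis $\gamma_1, \ldots, \gamma_n$. By density and rescaling we may take $\gamma_j \in \Delta$ and $1 \le w_K(\gamma_j) < p$. Thus
\[ w_K(q) = \min_j |q_j|_p^{-1} w_K(\gamma_j), \qquad \mu(q) \le w_K(q) \le p\mu(q). \]
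The finite values of $w_K$ lie in at most $n$ cosets of $p^\Z$. Hence there is $\delta > 0$ such that any two distinct ones differ by a factor of at least $1+\delta$. Fix $0 < \eta < 1/2$ with $16n\eta \le 1$ and $\eta(1+\delta) < \delta/2$. Choose monic $z_j \in K$ of value $\gamma_j$ with $\nu(z_j) \ge (1-\eta)w_K(\gamma_j)$. Then for all $q \in \Omega$
\[ \nu(z^q) \ge \omega(q) := (1-\eta) w_K(q). \]

\emph{Proof of (1).} Suppose that a non-zero class $\xi$ of conductor $< 1/2$ dies in $\ol K$, and write it as in Lemma \ref{lemma:normal_form}.

We claim that $S \ne \emptyset$. As $K_0$ is perfect and algebraically closed in $K$, the absolute Galois group of $K\ol k$ surjects onto that of $K_0\ol k$. The same then holds for their pro-$p$ Sylow subgroups, which are the absolute Galois groups of $\ol K$ and $\ol K_0$. So $\ol K_0/\wp \to \ol K/\wp$ is injective, which proves the claim.

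Let $\rho < 1/2$ be the maximum of $-q/w_K(q)$ on $S$, attained at $q_*$, and put $b = w_K(q_*)$. This ratio does not change when $q$ is multiplied by $p$. Apply a power of Frobenius to each term so that its exponent satisfies $b/p < w_K(q) \le b$, and replace $f_0$ by a high $p$-power root. We get a representative $f$ with $v(f) = q_* = -\rho b$. Its terms other than $f_0$ have $v_w \ge q + \omega(q) \ge (1-\eta-\rho)w_K(q)$, so
\[ v_w(f) \ge A := (1 - \eta - \rho)(1+\delta)\, b/p. \]
The same bound holds for every $\cG$-conjugate of $f$.

Let $\zeta \in \ol K$ satisfy $\wp(\zeta) = f$. All conjugates of $\zeta$ have value $-\rho b/p$, and by Lemma \ref{lemma:weights} their levels are at least $A + \rho b/p$. Choose a positive integer $l$ prime to $p$ with $lv(\zeta) \in \Gamma$, and apply $\pr$ to the monic multiple of $\zeta^l$. By Lemma \ref{lemma:pr} we obtain an element of $K$ of value $lq_*/p$ and level at least $A + \rho b/p$. But $w_K(lq_*/p) = b/p$. Hence
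\[ 1 \ge (1-\eta)(1+\delta) - \rho\delta > 1 + \delta/2 - \eta(1+\delta) > 1, \]
a contradiction.

\emph{Proof of (2).} We may assume $B > 0$. We define $y_0 = y, y_1, \ldots$ and write $e_i = v(y_i)$. We stop as soon as $e_i \ge v(y) + B/2$. Put $b_0 = v(y) + B$ and $b_{i+1} = \min(b_i, e_i + \omega(e_i))$. We will maintain
\begin{equation} \label{eqn:invariant}
v_w(y_i) \ge b_i \ge v(y) + 3B/4.
\end{equation}

Suppose the process has not stopped at $y_i$. Then $\nu(y_i) > B/4$, so $e_i \in \Delta$ and $w_K(e_i) \ge b_i - e_i > B/4$. Inductively $e_0 < \cdots < e_i$ are distinct modulo $G_0$. By admissibility there is $y_{i+1} \in y_i + \sum_{j \le i} K_0 z^{e_j}$ which is zero or has its value in a new class modulo $G_0$. By separation, $e_{i+1} > e_i$ and
\[ y_i - y_{i+1} = \sum_{j \le i} c_j z^{e_j}, \qquad v(c_j z^{e_j}) \ge e_i. \]
In particular $v(c_j) \ge 0$, so $v_w(c_j z^{e_j}) \ge e_j + \omega(e_j) \ge b_{i+1}$. Thus $v_w(y_{i+1}) \ge b_{i+1}$.

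Call $i$ a \emph{drop} if $b_{i+1} < b_i$. At a drop $\omega(e_i) < b_i - e_i \le B$, so $w_K(e_i) \le 2B$, and
\[ b_i - b_{i+1} \le w_K(e_i) - \omega(e_i) = \eta\, w_K(e_i). \]
If $i < j$ are drops, then $\omega(e_j) < b_j - e_j \le b_{i+1} - e_j < \omega(e_i)$. So different drops have different values of $w_K$. The values of $w_K$ not exceeding $2B$ have sum at most $4nB$. The total decrease of the $b_i$ is therefore at most $4n\eta B \le B/4$, which proves \eqref{eqn:invariant}.

It remains to see that the process stops. Since $w_K(e_i) > B/4$, there is $h \ge 0$ with $\mu(e_i) \ge p^{-h}$ for all steps $i$. Let $T$ be the monoid generated by the sets $p^{-h} \supp(z_j t^{-\gamma_j})$. It is finite below every bound. By the binomial series, $\supp(cz^{e_i}) \subset e_i + T + (G_0)_{\ge 0}$ for $c \in K_0$ with $v(c) \ge 0$. By induction, all $y_i$ are supported in $\supp y + T + (G_0)_{\ge 0}$. Below any bound this set meets only finitely many classes modulo $G_0$, and the $e_i$ lie in distinct classes. So the process stops at some $y_i$.

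Take $P = y - y_i$. Its terms $cz^{e_j}$ have $v(c) \ge 0$, $e_j \ge v(y)$ and $e_j + p\mu(e_j) \ge e_j + w_K(e_j) \ge b_j$. This gives the required bounds.
\end{proof}

\begin{cor} \label{cor:move}
Let $z$ be adapted to $w$, and let $x$ be a frame in $K$ with the same values and $d(z,x) \ge 1/4$. The substitution $\theta: z^q \mapsto x^q$ satisfies $v(\theta(y) - y) \ge v(y) + \nu(y)/8p$ for all $y \in F_z^\times$.
\end{cor}
\begin{proof}
The map $\theta$ fixes $K_0$, so we may assume that $B = \nu(y)$ is finite. It changes a term $cz^q$ of $P$ by an element of value at least $v(cz^q) + \mu(q)/4 \ge v(y) + B/8p$. Being isometric, it changes $y - P$ by an element of value at least $v(y) + B/2$.
\end{proof}

\section{The L\"uroth theorem}

The next lemma passes from an adapted frame to a much finer one, while moving the old coordinates only slightly.

\begin{lemma} \label{lemma:refine}
Let $z = (z_1, \ldots, z_n)$ be an adapted frame, $Y \subset K^\times$ a finite set and $N \ge 1$. There are a weight $w'$ with level $\nu'$, a frame $z'$ adapted to $w'$, and a frame $x$ in $K$ with $F_x = F_{z'}$, such that:
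\begin{enumerate}
\item $\nu'(x) \ge N$, and $\nu'(y) \ge N$ for $y \in Y$;
\item $(x_1, \ldots, x_n)$ has the same values as $z$ and $d(z, (x_1, \ldots, x_n)) \ge 1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $w'$ so that the $z_j$ and the elements of $Y$ have level at least $2N$, and let $z'$ be adapted to it. Let $z_j^\circ \in F_{z'}$ be the approximation of $z_j$ given by Proposition \ref{prop:adapted}. Then $d(z, z^\circ) \ge N$, and $\nu'(z^\circ) \ge N$ because $v_{w'} \ge v$. The substitution $z \mapsto z^\circ$ preserves conductors. It changes an element of $D_z$ of value $> -1/2$ by an element of positive value, which lies in $\wp(\ol K)$. Hence $z^\circ$ is $\frac12$-stable in $\ol K$.

Complete $z^\circ$ by some entries $u = (u_l)$ of $z'$ to a frame with the same group $\Omega$ as $z'$, and consider the frames $x_M = (z^\circ, u^{p^M})$ for $M \ge 0$. The field $\ol F_{x_M}$ does not depend on $M$, and $\ol F_{z'}$ is finite over it by Lemma \ref{lemma:inversion}. So only finitely many classes $\xi$ of $\ol F_{x_M}/\wp$ die in $\ol F_{z'}$.

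Write such a non-zero $\xi$ as in Lemma \ref{lemma:normal_form}. If no exponent involves $u$, then $\xi$ comes from $\ol F_{z^\circ}$ and has conductor at least $1/2$ for all $M$. If an exponent $q$ involves $u$, then $\mu(q)$, computed for $x_M$, tends to $0$ as $M \to \infty$. The conductor, which is at least $-q/\mu(q)$, then tends to infinity. Thus $x_M$ is $\frac12$-stable in $\ol F_{z'}$ for large $M$. Also $\nu'(x_M) \ge N$ for large $M$, since $\nu'(u_l) > 0$. Now apply Proposition \ref{prop:lift} to $x_M$ and $z'$.
\end{proof}

\begin{prop} \label{prop:countable}
Suppose $K \subset k((t^G))$, where $G \supset G_0$ is a $\Q$-subspace with $G/G_0$ countable. Then $\tau$ extends to a section which generates $K$.
\end{prop}
\begin{proof}
There is a sequence of weights tending to infinity pointwise on $G$. Along it the level of every element of $K^\times$ tends to infinity. By Proposition \ref{prop:adapted}, the monomials in the corresponding adapted frames span a dense $K_0$-subspace of $K$. Each $\Delta_z/\Gamma_0$ is countable, so there is a sequence $y_1, y_2, \ldots \in K^\times$ with dense $K_0$-span.

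We construct weights $w_m$ with levels $\nu_m$, frames $z^{(m)}$ adapted to them with increasing groups $\Delta_m = \Delta_{z^{(m)}}$, and sections $\tau_m$ on $\Delta_m$ which extend $\tau$ and generate $F_{z^{(m)}}$. Let $\phi_m: k((t^{\Delta_m})) \to F_{z^{(m)}}$ be the isomorphism given by $\tau_m$. We also construct increasing finite sets $Z_m \subset k((t^{\Delta_m}))^\times$ such that:
\begin{enumerate}
\item[(a)] $\nu_m(\phi_m(g)) \ge m$ for $g \in Z_m$;
\item[(b)] for each $i \le m$ there is $g \in Z_m$ with $v(\phi_m(g) - y_i) \ge v(y_i) + m$.
\end{enumerate}
Start with $G_1 = G_0$, the empty frame, $\tau_0 = \tau$ and $Z_0 = \emptyset$.

Given stage $m$, write $z = z^{(m)}$ and let $Z$ consist of $Z_m$ and the monomials $t^{v(z_j)}$. Expand each $\phi_m(g)$, $g \in Z$, as $\sum a_q z^q$. Choose $N \ge 2(m+1)$ such that $q + N\mu(q) \ge v(g) + m + 1$ for all exponents $q$ that occur; this is a finite number of conditions. Apply Lemma \ref{lemma:refine} with $Y = \{y_1, \ldots, y_{m+1}\}$ to get $w_{m+1}$, $z^{(m+1)}$ and $x$, and let $\theta$ be the substitution $z^q \mapsto x^q$.

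Let $\tau_{m+1}$ be the section on $\Delta_{m+1}$ which extends $\theta \circ \tau_m$ and has the remaining entries of $x$ among its values. By the root property it takes values in $F_x$. The field it generates contains $\theta(F_z)$, hence all entries of $x$, hence $F_x$ by the root property again. For $g \in Z$ we have $\phi_{m+1}(g) = \sum a_q x^q$, which has level at least $m+1$ by the choice of $N$. The approximations $P_i$ of $y_1, \ldots, y_{m+1}$ given by Proposition \ref{prop:adapted} satisfy $v(P_i - y_i) \ge v(y_i) + m + 1$, so they too have level at least $m+1$. We obtain $Z_{m+1}$ by adding the elements $\phi_{m+1}^{-1}(P_i)$ to $Z$.

By (a) and Corollary \ref{cor:move},
\begin{equation} \label{eqn:cauchy}
v(\phi_{m+1}(g) - \phi_m(g)) \ge v(g) + m/8p \qquad (g \in Z_m).
\end{equation}
Hence $\tau_m(q)$ converges in $K$ when $q$ is the value of an entry of some $z^{(l)}$, and therefore for every $q \in \Delta = \bigcup \Delta_m$. The limit is a section on $\Delta$ which extends $\tau$. Let $\phi: k((t^\Delta)) \to K$ be the corresponding isometry. On each $k((t^{\Delta_l}))$ it is the pointwise limit of the isometries $\phi_m$. By (b) and \eqref{eqn:cauchy}, for all $m \ge i$ its image contains an element $y'$ with $v(y' - y_i) \ge v(y_i) + m/8p$. The image is a closed $K_0$-subspace, so it is all of $K$.
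\end{proof}

We now remove the countability hypothesis. For $c \in L$ and $R \subset L$ write $\delta(c,R) = \sup_{u \in R} v(c-u)$.

\begin{lemma} \label{lemma:chain}
Suppose $K \subset k((t^G))$, where $G \supset G_0$ and $\kappa = \dim_\Q G/G_0$ is uncountable. Then $G$ is the union of a continuous increasing chain $(G_\alpha)_{\alpha < \kappa}$ of admissible subspaces, starting at $G_0$, with $\dim G_\alpha/G_0 < \kappa$.
\end{lemma}
\begin{proof}
Write $G = G_0 \oplus G'$. Let $R$ be the closure of the ring $KL_0$. By admissibility each non-zero element of $KL_0$ is an $L_0$-combination of a separated family in $K$. It thus has a single dominant term, and is inverted in $R$ by a geometric series. So $R$ is a complete field.

Let $S \subset G'$ be a finite set containing $0$. For each $j \ge 1$, the Hahn-Banach theorem in finite dimension gives an $R$-linear map $\lambda_{S,j}: \sum_{g \in S} Rt^g \to R$ with $\lambda_{S,j}(1) = 1$ and $v(\lambda_{S,j}(u)) \ge v(u) - 1/j$. The function $\delta(-,R)$ is an additive semi-norm on the finite-dimensional $L_0$-space $\sum_{g \in S} L_0t^g$, so its finite values lie in finitely many classes modulo $G_0$. Choose a countable set $C(S) \subset G$ which contains:
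\begin{enumerate}
\item[(i)] the supports of countably many elements of $K$ whose closed $L_0$-span contains all the $\lambda_{S,j}(t^g)$;
\item[(ii)] a representative of each of the above classes which lies in $G$.
\end{enumerate}
Call a subspace $G_0 \subset G_1 \subset G$ \emph{closed} if it contains $C(S)$ for all $S \subset G_1 \cap G'$. Unions of chains of closed subspaces are closed, and a subspace of infinite dimension over $G_0$ lies in a closed one of the same dimension over $G_0$. So it suffices to prove that a closed $G_1$ is admissible.

Let $R_1$ be the ring $K_1L_0 \subset L_1$. Any $c \in L_1$ is approximated arbitrarily well by elements $c' \in \sum_{g \in S} L_0t^g$ with $S \subset G_1 \cap G'$. By (i), $\lambda_{S,j}(c')$ lies in the closure of $R_1$, and $v(\lambda_{S,j}(c') - u) \ge v(c' - u) - 1/j$ for $u \in R$. Hence $\delta(c,R_1) = \delta(c,R)$. By (ii), this quantity does not lie in $G \setminus G_1$.

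Let $y_1, \ldots, y_r \in K$ be $G_1$-separated and let $y \in K$. Choose $c_i \in L_1$ such that $\sum c_iy_i$ satisfies \eqref{eqn:best} for $G_1$, and put $\beta = v(y - \sum c_iy_i)$. Apply $\lambda_{S,j}$ to $y - \sum c_i'y_i$, with $c_i'$ close to $c_i$ and $j$ large. For any real $\beta' < \beta$ this gives $b_i$ in the closure of $R_1$ with $v(y - \sum b_iy_i) \ge \beta'$. By separation, $\delta(c_i,R_1) \ge \beta - v(y_i)$. If $\beta$ is finite, the right-hand side lies in $G \setminus G_1$, so the inequality is strict. Therefore, for every real $\beta' \le \beta$, there are $b_i \in R_1$ with $v(y - \sum b_iy_i) \ge \beta'$.

The element $\sum b_iy_i$ lies in $L_0V$ for some finite-dimensional $K_0$-subspace $V \subset \sum K_1y_i$. Since $G_0$ is admissible, $V$ has a $G_0$-separated basis, and some $a \in V$ approximates $y$ at least as well as any element of $L_0V$. So $v(y-a) \ge \beta'$. If $\beta$ is finite, take $\beta' = \beta$. Then $v(y-a) = \beta$ by maximality of $\beta$, and $a$ satisfies \eqref{eqn:best}. If $\beta = \infty$, then $y$ lies in the closed subspace $\sum K_1y_i$.
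\end{proof}

\begin{thm} \label{thm:luroth}
Every closed perfect subfield $K$ of $k((t^\R))$ which contains $k$ is isometrically $k$-isomorphic to $k((t^\Gamma))$, where $\Gamma = v(K^\times)$.
\end{thm}
\begin{proof}
We prove that if $K \subset k((t^G))$ and $G_0 \subset G$ is admissible, then every section generating $K_0$ extends to a section generating $K$. The theorem is the case $G_0 = 0$, $G = \R$.

We use induction on $\dim G/G_0$. The countable case is Proposition \ref{prop:countable}. Otherwise take the chain of Lemma \ref{lemma:chain}. The subspace $G_\alpha$ is admissible for $K_{\alpha+1}$, so by the induction hypothesis a section generating $K_\alpha$ extends to one generating $K_{\alpha+1}$. Let $\lambda \le \kappa$ be a limit ordinal, with $G_\kappa = G$, and let $y \in K_\lambda$. For $\alpha < \lambda$, admissibility gives $\delta(y,K_\alpha) = \delta(y,L_\alpha)$, and this tends to infinity as $\alpha \to \lambda$. So $\bigcup_{\alpha < \lambda} K_\alpha$ is dense in $K_\lambda$, and the union of the earlier sections generates $K_\lambda$.
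\end{proof}

\section{Applications}

\subsection{The period rings}

Now let $K$ be any perfectoid field of characteristic $p$ containing $k$, with valuation ring $K^\circ$, and fix $\varpi \in K$ with $0 < |\varpi| < 1$. Put $W_E(K^\circ) = W(K^\circ) \otimes_{W(k)} \cO_E$. We use the following standard constructions, for which we refer to \cite{FF}.

On $W_E(K^\circ)[1/\pi, 1/[\varpi]]$ there are the multiplicative norms
\[ \Big| \sum_n [a_n]\pi^n \Big|_s = \sup_n |a_n||\pi|^{sn}, \qquad 0 < s < \infty. \]
Its completion for this family is $A_K$, and the completion of $W_E(K^\circ)[1/\pi]$ is $A_K^+$. Each $|\cdot|_s^{1/s}$ extends the absolute value of $E$, so it defines a point of these rings with values in a complete valued field over $E$. We call it a \emph{Gauss point}. If $k$ is finite, the $\#k$-power Frobenius of $K$ induces an $E$-linear automorphism $\varphi$ of $A_K$, and $\FF_K = \Spec(A_K)/\varphi^\Z$.

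The quotient $L^\sharp = W_E(L^\circ)[1/\pi]/(\pi - [t])$ is a perfectoid field over $E$ with tilt $L$. We write $u^\sharp$ for the image of $[u]$. The map $q \mapsto |(t^q)^\sharp|$ is an isomorphism from $\R$ onto the positive reals.

\begin{lemma} \label{lemma:skeleton}
Let $M$ be a bornological monoid and $\chi: M \bc E \to \cH$ a bounded $E$-algebra morphism to a complete valued field. Then there is a bounded $E$-algebra morphism $\chi': M \bc E \to L^\sharp$ with $|\chi'(m)| = |\chi(m)|$ for all $m \in M$.
\end{lemma}
\begin{proof}
Send $m$ to $0$ if $\chi(m) = 0$, and otherwise to the unique $(t^q)^\sharp$ of absolute value $|\chi(m)|$. This map is multiplicative and satisfies the same bounds as $\chi$.
\end{proof}

\begin{lemma} \label{lemma:embed}
Suppose that there is a bounded $E$-algebra morphism $A_K \to L^\sharp$, or that there are two distinct ones $A_K^+ \to L^\sharp$. Then there is a continuous $k$-embedding $K \to L$.
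\end{lemma}
\begin{proof}
A bounded morphism $\chi: A_K^+ \to L^\sharp$ maps the bounded subring $W_E(K^\circ)$ to the valuation ring. Reducing modulo $\pi$ and tilting gives a $k$-algebra morphism $j: K^\circ \to L^\circ$ with $\chi([a]) = j(a)^\sharp$, and $j$ determines $\chi$. The element $j(\varpi)$ is topologically nilpotent. If it is non-zero, then $j$ is injective and extends to a continuous embedding of $K$. This is the case if $\chi$ comes from $A_K$, where $[\varpi]$ is invertible.

If $j(\varpi) = 0$, then $j$ factors through the residue field of $K$. That field then embeds over $k$ in the residue field $k$ of $L$, so it equals $k$ and $j$ is unique. Thus at most one $\chi$ has $j(\varpi) = 0$.
\end{proof}

\subsection{The curves which are defined over $\F_1$}

For a subgroup $\Gamma \subset \R$ and $0 < r < 1$, let $\Gamma_r$ be the normed monoid $\{t^\gamma \mid \gamma \in \Gamma\} \cup \{0\}$ with $|t^\gamma| = r^\gamma$. Let $\Gamma_r^+$ be the submonoid given by $\gamma \ge 0$. We can now prove our main result.

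\begin{thm} \label{thm:main}
Let $K$ be a perfectoid field of characteristic $p$ containing $k$. The following conditions are equivalent, where isomorphisms of algebras are $E$-linear and bounded in both directions.
\begin{enumerate}
\item $K \cong k((t^\Gamma))$ as a topological $k$-algebra, for some subgroup $\Gamma \subset \R$.
\item $A_K^+ \cong M \bc E_{(0,\infty)}$ for some normed monoid $M$.
\item $A_K \cong M \bc E_{(0,\infty)}$ for some normed monoid $M$.
\item $A_K^+$ or $A_K$ is isomorphic to $M \bc E$ for some bornological monoid $M$.
\item $\Spec(A_K)$ is defined over $\F_1$.
\item There is a continuous $k$-embedding $K \to k((t^\R))$.
\end{enumerate}
If $k$ is finite, they are also equivalent to:
\begin{enumerate}
\item[(7)] $\FF_K$ is defined over $\F_1$.
\end{enumerate}
If (1) holds and $|t^\gamma| = r^\gamma$, then $t^\gamma \mapsto [t^\gamma]$ gives isomorphisms
\[ \Gamma_r^+ \bc E_{(0,\infty)} \cong A_K^+, \qquad \Gamma_r \bc E_{(0,\infty)} \cong A_K, \]
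which are isometric for each $s$. For finite $k$, $\FF_K$ is then the base change of the quotient of $\Spec(\Gamma_r^\natural)$ by the powers of $\gamma \mapsto \#k \cdot \gamma$.
\end{thm}
\begin{proof}
Assume (1). Let $f = \sum_\gamma e_\gamma t^\gamma$ be a finite sum, and write $e_\gamma = \sum_n [a_{\gamma,n}]\pi^n$ with $a_{\gamma,n} \in k$. Put $b_n = \sum_\gamma a_{\gamma,n} t^\gamma \in K$. Each term of this sum has absolute value at most $|b_n|$. Dividing by $[b_n]$, when it is non-zero, and reducing modulo $\pi$, we find
\[ \sum_\gamma [a_{\gamma,n}t^\gamma] - [b_n] \in \pi[b_n]W_E(K^\circ). \]
Hence $\sum e_\gamma[t^\gamma]$ has the same norms as $\sum [b_n]\pi^n$, namely
\[ \sup_n |b_n||\pi|^{sn} = \max_\gamma |e_\gamma|^s r^\gamma. \]
So the two maps are isometric. The finite sums with non-negative exponents are dense in $K^\circ = W_E(K^\circ)/\pi$. By successive approximation, $\cO_E[\Gamma_{\ge 0}]$ surjects onto $W_E(K^\circ)/(\pi^N, [\varpi]^N)$ for every $N$. Thus both maps have dense image and are isomorphisms. This proves (2) and (3).

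By Lemma \ref{lemma:natural}, each of (2) and (3) implies (4), and (3) implies (5). For finite $k$, the automorphism $\varphi$ sends $[t^\gamma]$ to $[t^{\#k \cdot \gamma}]$. By the same lemma it is the base change of an automorphism of $\Gamma_r^\natural$. So (1) implies (7) and the last assertion.

Assume (4). If $A_K \cong M \bc E$, apply Lemma \ref{lemma:skeleton} to a Gauss point; then Lemma \ref{lemma:embed} gives (6). Suppose instead that $A_K^+ \cong M \bc E$. We claim that $|m|_s^{1/s}$ depends on $s$ for some $m \in M$. Otherwise every $f = \sum e_m m$ would satisfy $|f|_s^{1/s} \le \max |e_m||m|_1 < \infty$ for all $s$. But $f = \sum_{n \ge 0} [\varpi^{n^2}]\pi^{-n} \in A_K^+$ has
\[ |f|_s^{1/s} = \sup_n |\varpi|^{n^2/s}|\pi|^{-n}, \]
which is unbounded as $s \to \infty$. So Lemma \ref{lemma:skeleton}, applied to two suitable Gauss points, yields two distinct morphisms $A_K^+ \to L^\sharp$. Again Lemma \ref{lemma:embed} gives (6).

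Assume (5) or (7), and write the space as a colimit as in Definition \ref{defn:over_F1}. It has a Gauss point, and evaluation at a complete valued field commutes with colimits. So some term $\Spec(M \bc E)$ of the diagram has a point over a complete valued field. By Lemma \ref{lemma:skeleton} this term has an $L^\sharp$-point, and hence so does the colimit. An $L^\sharp$-point of $\FF_K$ lifts to $\Spec(A_K)$. In both cases Lemma \ref{lemma:embed} gives (6).

Finally, the image of an embedding as in (6) is a closed perfect subfield of $L$ containing $k$. So (6) implies (1) by Theorem \ref{thm:luroth}.
\end{proof}

\begin{cor}
If $K$ is algebraically closed or spherically complete, then none of the conditions of Theorem \ref{thm:main} holds, for any choice of $k$ and $E$. In particular the Fargues-Fontaine curve of $\C_p^\flat$ is not defined over $\F_1$.
\end{cor}
\begin{proof}
In both cases $K = \wp(K) + K^\circ$. For spherically complete $K$ and $v(a) < 0$, this holds because the non-empty nested balls $\{u \mid v(\wp(u) - a) \ge v(a)/p^n\}$ have a common point. On the other hand, in $k((t^\Gamma))$ the negative part of $\wp(u)$ is zero or has at least two terms. So $t^{-\gamma} \notin \wp(K) + K^\circ$ for $\gamma > 0$.
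\end{proof}

\subsection{Arithmetically profinite extensions}

Let $E_0$ be a finite extension of $\Q_p$, with absolute Galois group $\mathfrak G$. An infinite algebraic extension $\cL/E_0$ is \emph{arithmetically profinite} (APF) if, for every $u$, the subfield of $\cL$ fixed by the upper ramification group $\mathfrak G^u$ is finite over $E_0$. This is unaffected by a finite change of $E_0$ inside $\cL$.

By the theory of the field of norms, the completion of an APF extension with residue field $k$ is perfectoid, with tilt $k((t^{\Z[1/p]}))$ (see \cite{Win} and \cite[\S 3]{SK}). The converse is Conjecture 3.3 of \cite{SK}, inspired by a question of Weinstein. We deduce it from the monomial description of Witt vectors used above and two known facts.
\begin{itemize}
\item For a uniformizer $\pi_1$ of a $p$-adic field $E_1$, the extension $E_1(\pi_1^{1/p^\infty})/E_1$ is APF \cite[Lemme 2.1.1]{Br}.
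\item Let $E'/E_0$ be finite, totally ramified and fixed by $\mathfrak G^u$, and let $f$ be the minimal polynomial of a uniformizer. If an algebraic $\beta$ satisfies $v_{E_0}(f(\beta)) > u+1$, then $E'$ embeds in $E_0(\beta)$ over $E_0$. This is Krasner's lemma combined with the Herbrand function (see \cite[Appendice]{De}, and \cite[Proposition 1.5]{Fo} for the Galois case).
\end{itemize}

\begin{thm} \label{thm:APF}
Let $\cL/\Q_p$ be an algebraic extension with finite residue field $k$, whose completion is perfectoid with tilt $K \cong k((t^{\Z[1/p]}))$. Then $\cL$ is APF.
\end{thm}
\begin{proof}
Put $E_0 = W(k)[1/p] \subset \cL$. Fix $u$ and an integer $m > u + 1$. We have $\cO_{\widehat\cL} = W(K^\circ)/(\xi)$, where $\xi$ is non-zero modulo $p$, of value $a > 0$ say, and maps to a uniformizer of $W(k)$. Take an integer $N > \max(am, m)$. As in the proof of Theorem \ref{thm:main}, there is a polynomial $\xi' \in W(k)[T]$, with $T = [t^{1/p^j}]$ for some $j$, such that $\xi' \equiv \xi$ modulo $(p^N, [t]^N)$.

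Both $\xi$ and $\xi'$ have value $a$ modulo $p$. So $[t]^{am}$ lies in both $(\xi, p^m)$ and $(\xi', p^m)$, and these two ideals coincide. By Weierstrass preparation, $\xi'$ is a unit of $W(k)[[T]]$ times an Eisenstein polynomial; let $\pi_1$ be a root. Then $W(K^\circ)/(\xi')$ is the completed ring of integers of the APF extension $\cL' = E_0(\pi_1^{1/p^\infty})$. We obtain a $W(k)$-algebra isomorphism
\[ \cO_\cL/p^m \cong \cO_{\cL'}/p^m. \]

Let $E'/E_0$ be a finite subextension of $\cL$ fixed by $\mathfrak G^u$. By the isomorphism, the minimal polynomial of its uniformizer has a root in $\cO_{\cL'}$ modulo $p^m$. So $E'$ embeds in $\cL'$. As $\mathfrak G^u$ is normal, the image lies in the subfield of $\cL'$ fixed by $\mathfrak G^u$, which is finite over $E_0$. This bounds $[E':E_0]$ independently of $E'$.
\end{proof}

\begin{cor}
Let $E/\Q_p$ be finite, and let $\cL/E$ be a totally wildly ramified algebraic extension whose completion is perfectoid, with tilt $K$. Then $\FF_K$ is defined over $\F_1$ if and only if $\cL/E$ is APF.
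\end{cor}
\begin{proof}
The field $K$ has residue field $k$ and value group isomorphic to $\Z[1/p]$. By Theorem \ref{thm:main}, $\FF_K$ is defined over $\F_1$ if and only if $K \cong k((t^{\Z[1/p]}))$. Now use Theorem \ref{thm:APF} and the field of norms.
\end{proof}

\begin{thebibliography}{BBK}

\bibitem[BBK]{BBK} F. Bambozzi, O. Ben-Bassat, K. Kremnizer, \emph{Analytic geometry over $\F_1$ and the Fargues-Fontaine curve}, Adv. Math. 356 (2019); arXiv:1711.04885.

\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[Br]{Br} C. Breuil, \emph{Une application du corps des normes}, Compositio Math. 117 (1999).

\bibitem[CC1]{CC1} A. Connes, C. Consani, \emph{On the absolute geometry of $\Spec \Z$ and the Fargues-Fontaine curve}, arXiv:2606.06604.

\bibitem[CC2]{CC2} A. Connes, C. Consani, \emph{Cyclic and pericyclic coefficients: from local $\F_1$-points to Fontaine theory and topological cyclic homology}, arXiv:2612.29718.

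\bibitem[De]{De} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).

\bibitem[Kap]{Kap} I. Kaplansky, \emph{Projective modules}, Ann. of Math. 68 (1958).

\bibitem[Ked]{Ked} K. S. Kedlaya, \emph{Automorphisms of perfect power series rings}, arXiv:1602.09051.

\bibitem[KT]{KT} K. S. Kedlaya, M. Temkin, \emph{Endomorphisms of power series fields and residue fields of Fargues-Fontaine curves}, Proc. Amer. Math. Soc. 146 (2018), 489--495.

\bibitem[Ku]{Ku} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

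\bibitem[Sch]{Sch} A. J. Scholl, \emph{Higher fields of norms and $(\phi,\Gamma)$-modules}, Doc. Math., Extra Vol. (2006).

\bibitem[SK]{SK} E. Shahoseini, K. S. Kedlaya, \emph{A criterion for perfectoid fields}, arXiv:2210.08567.

\bibitem[Tem]{Tem} M. Temkin, \emph{Topological transcendence degree}, arXiv:1610.09162.

\bibitem[Win]{Win} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\end{thebibliography}

\end{document}
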